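\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Am}{\mathcal A}
\newcommand{\Jm}{\mathcal J}
\newcommand{\Lm}{\mathcal L}
\newcommand{\Km}{\mathcal K}
\newcommand{\Du}{\mathcal I}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\Tk}{T_{\mathrm{kin}}}

\begin{document}
\title[The wave kinetic equation without diagrams]{On the subcritical derivation of the wave kinetic equation for NLS: a proof without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Hani proved that the cubic Schr\"odinger equation on a large torus, with random data, follows the wave kinetic equation on an explicit range of times. For two scaling laws this range comes within $L^{-\varepsilon}$ of the kinetic time. We give a short proof of their theorem in its whole range: all dimensions $d\geq2$, arbitrary and generic tori, Gaussian data and random phases.

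The proof uses no trees and no diagrams. By the Maurey--Pisier inequality, the linearized operator built from any two iterates is controlled by their derivatives in the random data, times the same operator built from two independent Gaussian vectors. Since the derivatives solve the linearized equation, one random matrix estimate bounds all the iterates and the remainder. The number theory, including the generic case, is reduced to an elementary count in planar lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave turbulence theory predicts that the mean spectrum of a large, weakly nonlinear system of random waves obeys a closed equation of Boltzmann type \cite{Naz}. The standard test case is the cubic Schr\"odinger equation on the torus $\T^d_L=(\R/L\Z)^d$,
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu-\Delta_\beta u+\lambda^2|u|^2u=0,\qquad \Delta_\beta=\frac1{2\pi}\sum_{j=1}^d\beta_j\partial_j^2,\quad\beta\in[1,2]^d .
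\end{equation}
Write $e(x)=e^{2\pi ix}$ and $u(t,x)=L^{-d}\sum_k\widehat u(t,k)e(k\cdot x)$, where $k\in\Z_L^d=L^{-1}\Z^d$. The data are
\begin{equation}\label{data}
\widehat u(0,k)=\sqrt{\nin(k)}\,\eta_k .
\end{equation}
Here $\nin\geq0$ is a Schwartz function on $\R^d$, and the $\eta_k$ are i.i.d., either standard complex Gaussians or uniform on the unit circle. The strength of the nonlinearity is $\alpha=\lambda^2L^{-d}$, and the kinetic time is $\Tk=1/(2\alpha^2)$. The prediction is that $\E|\widehat u(t,k)|^2\approx n(t/\Tk,k)$, where $\partial_tn=\Km(n)$, $n(0)=\nin$, and
\begin{equation}\tag{WKE}\label{WKE}
\Km(\phi)(k)=\int_{\R^{2d}}\big(\phi_1\phi_2\phi_3-\phi_0\phi_2\phi_3+\phi_0\phi_1\phi_3-\phi_0\phi_1\phi_2\big)\,\delta_\R(\Omega)\,dk_1\,dk_3 .
\end{equation}
In this formula $k_2=k_1+k_3-k$, $\phi_0=\phi(k)$, $\phi_j=\phi(k_j)$, and
\[
\Omega=|k_1|_\beta^2-|k_2|_\beta^2+|k_3|_\beta^2-|k|_\beta^2,\qquad |k|_\beta^2=\langle k,k\rangle_\beta,\qquad\langle x,y\rangle_\beta=\sum_j\beta_jx^{(j)}y^{(j)} .
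\]

Buckmaster, Germain, Hani and Shatah \cite{BGHS} proved the onset of this behavior. Deng and Hani \cite{DH}, and independently Collot and Germain \cite{CG1} (see also \cite{CG2}), then came within an arbitrarily small power of $\Tk$. For $d\geq3$, Deng and Hani later reached the kinetic time and went past it \cite{DH2,DH3,DH4}. All these proofs estimate Feynman diagrams of arbitrarily high order by combinatorial arguments; see \cite{BC} for a recent account of the algorithm in \cite{DH2}. The purpose of this paper is to prove the theorem of \cite{DH} with no such analysis. We make no claim about the longer times of \cite{DH2,DH3,DH4}.

\subsection{Statement of the results}
The next two statements are Theorems 1.1 and 1.3 of \cite{DH}.

\begin{thm}\label{thm1}
Let $d\geq2$, $\beta\in[1,2]^d$, $0<\varepsilon<1$ and $c>0$. Let $u$ solve \eqref{NLS} with data \eqref{data}, and let $\alpha\sim L^{-\gamma}$, where $\varepsilon/2<\gamma<\varepsilon$ or $1<\gamma<1+\varepsilon/2$. Then for some $\theta>0$ and all large $L$,
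\begin{equation}\label{approx}
\sup_{k\in\Z_L^d}\Big|\E|\widehat u(t,k)|^2-\nin(k)-\frac t{\Tk}\Km(\nin)(k)\Big|\lesssim L^{-\theta}\frac t{\Tk}
\end{equation}
whenever $L^c\leq t\leq L^{-\varepsilon}\Tk$.
\end{thm}

A \emph{generic} $\beta$ is one outside a certain Lebesgue null set, defined in Section \ref{sec:nt}.

\begin{thm}\label{thm2}
Let $d\geq2$ and $0<\delta\leq1$, and let $u$ solve \eqref{NLS} with data \eqref{data}. Suppose that $T\leq L^{2-\delta}$, or that $\beta$ is generic and $T\leq L^{d-\delta}$. Suppose also that $\rho\leq L^{-\delta}$, where
\begin{equation}\label{rho}
\rho:=\begin{cases}\alpha T,&T\leq L,\\ \alpha L,&L\leq T\leq L^2,\\ \alpha T/L,&T\geq L^2.\end{cases}
\end{equation}
Then for large $L$, \eqref{approx} holds with $\theta=\delta/3$ for all $L^\delta\leq t\leq T$.
\end{thm}

The restriction $\delta\leq1$ costs nothing, since the hypotheses weaken as $\delta$ decreases. To deduce Theorem \ref{thm1}, take $T=L^{-\varepsilon}\Tk\sim L^{2\gamma-\varepsilon}$ and $\delta$ small. Indeed $2\gamma-\varepsilon<2$, and $\rho\lesssim L^{\gamma-\varepsilon}$ for the first range of $\gamma$, while $\rho\lesssim L^{1-\gamma}$ for the second.

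\begin{rem}[Conventions]\label{conv}
(i) Our normalization of $\Tk$ and $\Km$ is that of \cite{BGHS}. The December 2019 version of \cite{DH} omits the factor $2$ in $\Tk$, and its introduction displays $\Km$ with the opposite sign. The computation in Section \ref{sec:main} determines both.

(ii) In high dimensions a smooth solution need not be global. We prove that $u$ is smooth on $[0,T]$ outside an event of probability $O_A(L^{-A})$ for every $A$. After a blow-up time, $u$ may be defined in any measurable way that does not increase its mass, for instance as $0$.
\end{rem}

\subsection{Ideas of the proof}
We keep the outer scheme of \cite{DH,CG1}: remove the mass resonance, expand the solution to a large fixed order as $\Jm_0+\dots+\Jm_N$, and find the remainder by a contraction. In \cite{DH} the iterates are bounded by a counting algorithm on paired and colored trees. The remainder needs a further high-order $TT^*$ argument on larger trees. We replace both by one estimate.

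\subsubsection{Induction on derivatives}
Let $\Lm(X,Y)$ be the linear operator obtained by putting $X$ and $Y$ into two slots of the cubic Duhamel term. Both laws of $\eta_k$ are Lipschitz images of a Gaussian; let $D$ denote differentiation in the underlying Gaussian vector. The main estimate says that, in $L^p$ and up to logarithms,
\begin{equation}\label{idea}
\|\Lm(X,Y)\|\lesssim\rho\,\|DX\|\,\|DY\|
\end{equation}
for any random $X,Y$ whose joint law is invariant under translations and phase rotations. The norms on the right are operator norms. Differentiating the recursion for the iterates gives
\[
D\Jm_n=\sum_{n_1+n_2+n_3=n-1}\Lm(\Jm_{n_1},\Jm_{n_2})\,D\Jm_{n_3}.
\]
So $\|D\Jm_n\|\lesssim\rho^n$ by induction, and then \eqref{idea} also controls the remainder.

To prove \eqref{idea}, we apply the Maurey--Pisier inequality twice. This replaces $X$ and $Y$ by independent standard Gaussian vectors, however they were correlated. The mean of $\Lm(X,Y)$ is negligible by symmetry. What is left is a Gaussian matrix of degree two, to which the noncommutative Khintchine inequality applies. As a result, we only count lattice points for a single interaction $k_1-k_2+k_3=k$.

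\subsubsection{The lattice sums}
In \cite{DH} the passage from sums to integrals is stated for $d\geq3$. It uses Gauss sums and Hua's lemma for arbitrary tori, and quotes \cite{BGHS} for generic ones. Since $\Omega$ is a diagonal bilinear form, we instead apply Poisson summation in half of the variables, which leaves a product of $d$ counts in planar lattices. The first two moments of these counts give the upper bound and the asymptotics, for both kinds of tori and all $d\geq2$.

\subsubsection{Related methods}
The parameter $\rho$, and the two- and three-vector counts behind it, come from \cite{DH}. Replacing diagrams by an induction on Malliavin derivatives is the strategy of Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} for parabolic SPDEs. Adamczak and Wolff \cite{AW} iterate first-order inequalities to compare nonlinear functions with decoupled Gaussian chaoses. The tensor norms we use are those of Deng, Nahmod and Yue \cite{DNY}; for their link with the Khintchine inequality see \cite{HP,Kan}. Black, Drogin and Hern\'andez \cite{BDH} used that inequality to avoid diagrams for the linear Schr\"odinger equation with a random potential, and \cite{BO} adapts their method to the Benjamin--Ono equation. Dymov \cite{Dy} avoids diagrams for a damped and driven NLS by using cumulants. Bounding quadratic exponential sums by lattice minima, and averaging over the form, are classical devices; see \cite{Go,Sar}. What appears to be new here is the estimate \eqref{idea} and the fact that it closes on itself for \eqref{NLS}.

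Apart from textbook facts, the only result we quote is the Gaussian matrix inequality \eqref{tropp}.

\subsection{Organization of the paper}
Section \ref{sec:exp} sets up the expansion, states the main estimates and deduces long-time existence. The estimates are proved in Section \ref{sec:est}, and Theorem \ref{thm2} in Section \ref{sec:main}. Section \ref{sec:nt} contains the number theory and uses no result from the other sections.

\subsection{Notations}
Implicit constants may depend on $d$, $\delta$, $\nin$, the order of an iterate, and, in the generic case, $\beta$. Linear maps and derivatives are taken over $\R$. We write $|\cdot|$ for Euclidean norms and for operator norms between Euclidean spaces. If $Z$ is a random element of a normed space, then $\|Z\|_p=(\E\|Z\|^p)^{1/p}$, where $1\leq p<\infty$. The notation $Z\prec B$ means that, for some $C$,
\[
\|Z\|_p\lesssim_p(\log L)^CB\qquad\text{for every }p .
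\]
By H\"older's inequality such bounds can be multiplied. Finally, we set
\[
g(x)=\int_0^1e(sx)\,ds,\qquad\text{so that}\quad|g(x)|\leq\min(1,|x|^{-1}),\quad|g'(x)|\leq\pi .
\]

\section{The expansion and long-time existence}\label{sec:exp}

\subsection{First reductions}
Since $\rho$ is nondecreasing in $T$, it suffices to prove Theorem \ref{thm2} for $t=T\geq L^\delta$. Put $\mu=\alpha TL^{-d}$ and $\kappa=\alpha\sqrt T$. From $1\leq T\leq L^d$ and $\rho\leq\alpha T$ we get
\begin{equation}\label{params}
\mu\leq\alpha\leq\kappa\leq\rho,\qquad\mu\rho\leq\kappa^2,\qquad\rho^2\leq L^d\kappa^2,\qquad2\kappa^2=T/\Tk .
\end{equation}

The data are almost surely smooth. By the standard local theory, the solution stays smooth as long as it stays bounded, and it conserves $M=\sum_k|\widehat u(t,k)|^2$. For $0\leq s\leq1$ let
\[
a_k(s)=e(-sT|k|_\beta^2)\,e^{-2i\mu Ms}\,\widehat u(Ts,k).
\]
Then \eqref{NLS} becomes
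\begin{equation}\label{eqa}
a=a(0)+\Du W(a,a,a),\qquad\Du F(s)=\int_0^sF(s')\,ds',
\end{equation}
where, at time $s$,
\begin{equation}\label{defW}
W(X,Y,Z)_k=i\mu\sum_{k_1-k_2+k_3=k}\epsilon\,e(sT\Omega)\,X_{k_1}\overline{Y_{k_2}}Z_{k_3},\qquad\epsilon=1-\mathbf 1_{k_1=k}-\mathbf 1_{k_3=k}.
\end{equation}
We often use the variables
\begin{equation}\label{xy}
x=k_1-k=k_2-k_3,\qquad y=k_3-k=k_2-k_1,\qquad\Omega=-2\langle x,y\rangle_\beta .
\end{equation}
Note that $\epsilon=0$ if exactly one of $x,y$ vanishes, and $\epsilon=-1$ if both do.

\subsection{The expansion}
Tile $\Z_L^d$ by translates of $Q_0=\Z_L^d\cap[0,1)^d$, which we call \emph{cubes}. Regard $V=\ell^2(Q_0)$ as a real Euclidean space, of dimension $O(L^d)$. A \emph{block} is a pair $b=(m,Q)$, where $m\geq0$ is an integer and $Q$ is a cube. For $v\in V$, let $\iota_bv$ be the function of $s\in[0,1]$ equal to $\cos(\pi ms)$ times the translate of $v$ to $Q$. We work in the Banach space $\Am$ of absolutely convergent cosine series
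\[
X=\sum_b\iota_bX_b,\qquad\|X\|=\sum_b|X_b|<\infty .
\]
It embeds in $C([0,1];\ell^1)$, and $|X_k(s)|\leq\|X\|$. For a bounded operator $S$ on $\Am$, and for a linear map $A$ from a Euclidean space into $\Am$, we always use the block norms
\[
\|S\|=\sup_{b'}\sum_b|S_{bb'}|,\qquad\|A\|=\sum_b|A_b|,
\]
where $S_{bb'}v=(S\iota_{b'}v)_b$ and $A_bv=(Av)_b$. These norms are complete and submultiplicative, and they dominate the usual operator norms. The projection $\Pi_k$ onto the mode $k$ has norm $1$.

\begin{lem}\label{duhamel}
Let $K(s)$, $0\leq s\leq1$, be a bounded family of operators on $\ell^1(\Z_L^d)$. Suppose that for each cube $Q$ the restriction $K_Q(s)$ to $\ell^2(Q)$ is continuous in $s$, with values supported in a fixed union of $3^d$ cubes. Then the operator $\Du K:w\mapsto\Du(Kw)$ on $\Am$ satisfies
\[
\|\Du K\|\lesssim\log L\,\sup_{Q,\,\sigma\in\R}\Big|\int_0^1e(\sigma s)K_Q(s)\,ds\Big|+L^{-2d}\sup_{Q,s}|K_Q(s)| .
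\]
\end{lem}

\begin{proof}
Let $w=\cos(\pi m's)v$ with $v\in\ell^2(Q)$. Integrating the sine series of $Kw$ gives
\[
\Du Kw=\sum_{m\geq1}\frac{1-\cos\pi ms}{\pi m}K_mv,\qquad K_m=2\int_0^1\sin(\pi ms)\cos(\pi m's)K_Q(s)\,ds .
\]
So it suffices to bound $\sum_m|K_m|/m$. Expanding the sine and cosine into exponentials, we see that the terms with $m\leq L^{5d}$ are controlled by the first term in the statement. Bessel's inequality in the Hilbert--Schmidt norm gives $\sum_m|K_m|^2\lesssim L^d\sup_s|K_Q(s)|^2$. By Cauchy--Schwarz, the terms with $m>L^{5d}$ are therefore controlled by the second.
\end{proof}

Define $\Lm=\Lm_1+\Lm_2+\Lm_3$ by
\[
\Lm_1(X,Y)w=\Du W(w,X,Y),\quad\Lm_2(X,Y)w=\Du W(X,w,Y),\quad\Lm_3(X,Y)w=\Du W(X,Y,w).
\]
If each of $v_1,v_2,v_3$ is supported in a cube, Young's inequality gives
\begin{equation}\label{young}
|W(v_1,v_2,v_3)|\lesssim\mu L^d|v_1||v_2||v_3| .
\end{equation}
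Apply Lemma \ref{duhamel} to each pair of blocks of $X$ and $Y$. As $\mu\log L\lesssim1$, we obtain the crude bound
\begin{equation}\label{crude}
\|\Lm_j(X,Y)\|\lesssim L^d\|X\|\|Y\|,\qquad j=1,2,3 .
\end{equation}

Let $\phi$ be any finitely supported function on $\Z_L^d$ with $0\leq\phi\leq\nin$. \emph{All estimates below are uniform in $\phi$.} The iterates are
\[
(\Jm_0)_k=z_k:=\sqrt{\phi(k)}\,\eta_k,\qquad\Jm_n=\sum_{n_1+n_2+n_3=n-1}\Du W(\Jm_{n_1},\Jm_{n_2},\Jm_{n_3}).
\]
Thus $\Jm_n$ is a homogeneous polynomial of degree $2n+1$ in $\Jm_0\in\Am$. Let $S_n:\Am\to\Am$ be its differential at $\Jm_0$. The product rule and Euler's identity give
\begin{equation}\label{recS}
S_0=\mathrm{Id},\qquad S_n=\sum_{n_1+n_2+n_3=n-1}\Lm(\Jm_{n_1},\Jm_{n_2})S_{n_3},\qquad(2n+1)\Jm_n=S_n\Jm_0 .
\end{equation}

We may assume that $\eta_k=\psi(G_k)$, where the $G_k$ are independent standard Gaussian vectors in $\R^2$ and $\psi$ is smooth and Lipschitz. For Gaussian data take $\psi(\xi_1,\xi_2)=(\xi_1+i\xi_2)/\sqrt2$. For random phases take $\psi=e(\Phi(\xi_1))$, where $\Phi$ is the normal distribution function. Let $G=(G_k)_{k\in\operatorname{supp}\phi}$, and let $D$ denote the differential in $G$. Since $D\Jm_0$ is diagonal in $k$,
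\begin{equation}\label{chain}
\|D\Jm_0\|\lesssim\sum_Q\max_Q\sqrt{\nin}\lesssim1,\qquad D\Jm_n=S_n\,D\Jm_0 .
\end{equation}

Call a Banach-valued function of $G$ \emph{tame} if it is $C^1$ and its differential grows at most polynomially. Call a pair $(X,Y)$ of random elements of $\Am$ \emph{invariant} if its law is unchanged when all $X_k$ and $Y_k$ are multiplied by $e(\vartheta+k\cdot\xi)$, for any $\vartheta\in\R$ and $\xi\in\R^d$. The iterates are tame. Any two of them form an invariant pair, because these multiplications preserve the law of $\Jm_0$ and commute with $W$.

\subsection{Statement of main estimates}
Fix $N=\lceil100d/\delta\rceil$ and put $\Jm=\Jm_0+\dots+\Jm_N$.

\begin{prop}[Long-time existence]\label{lwp}
Let $\phi=\nin\mathbf 1_{|k|\leq R}$, where $R$ is large enough in terms of $L$ and $\rho$. Then $\Jm\prec L^{d/2}$. Outside an event of probability $O_A(\rho^A)$ for every $A$, the solution $u$ is smooth on $[0,T]$ and $\|a-\Jm\|\leq\rho^{N/2}$.
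\end{prop}

This rests on the next two propositions, which are proved in Section \ref{sec:est}.

\begin{prop}[The linearized operator]\label{oper}
If $(X,Y)$ is a tame invariant pair, then for all $p$ and $k$,
\begin{align*}
\|\Lm(X,Y)\|_p&\lesssim_p\rho\,(\log L)^3\,\|DX\|_{2p}\|DY\|_{2p},\\
\|\Pi_k\Lm(X,Y)\|_p+\|\Lm(X,Y)\Pi_k\|_p&\lesssim_p\kappa\,(\log L)^3\,\|DX\|_{2p}\|DY\|_{2p}.
\end{align*}
\end{prop}

\begin{prop}[The iterates]\label{iter}
For $n\geq1$ and $n_1,n_2\geq0$, uniformly in $k$ and $s$,
\begin{align}
S_n&\prec\rho^n,&\Pi_kS_n,\ \ S_n\Pi_k,\ \ (\Jm_n)_k(s)&\prec\kappa\rho^{n-1},\label{bdS}\\
\Lm(\Jm_{n_1},\Jm_{n_2})&\prec\rho^{n_1+n_2+1},&\Pi_k\Lm(\Jm_{n_1},\Jm_{n_2}),\ \ \Lm(\Jm_{n_1},\Jm_{n_2})\Pi_k&\prec\kappa\rho^{n_1+n_2}.\label{bdL}
\end{align}
\end{prop}

\begin{proof}[Proof of Proposition \ref{lwp} assuming Proposition \ref{iter}]
The function $\Jm+w$ solves \eqref{eqa} if and only if
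\begin{equation}\label{eqw}
w=\mathcal E+\Lm(\Jm,\Jm)w+\Lm(w,w)\Jm+\Du W(w,w,w),
\end{equation}
where
\[
\mathcal E=a(0)-\Jm_0+\sum_{\substack{n_1,n_2,n_3\leq N\\n_1+n_2+n_3\geq N}}\Du W(\Jm_{n_1},\Jm_{n_2},\Jm_{n_3}).
\]
Take $R$ so large that $\sum_{|k|>R}\sqrt{\nin(k)}\leq\rho^N$. Clearly $\Jm_0\prec L^{d/2}$, so $\Jm_n\prec L^{d/2}\rho^n$ by \eqref{recS} and \eqref{bdS}. Together with \eqref{crude} and \eqref{bdL} this gives
\[
\Jm\prec L^{d/2},\qquad\mathcal E\prec L^{5d/2}\rho^N,\qquad\Lm(\Jm,\Jm)\prec\rho .
\]
Let $\Lambda=\rho^{-N/100}$, so that $\Lambda\geq\max(L^d,\rho^{-2})$. By Markov's inequality with large $p$, outside an event of probability $O_A(\rho^A)$ we have
\[
\|\Jm\|\leq\Lambda,\qquad\|\mathcal E\|\leq\Lambda^3\rho^N=\Lambda^{-97},\qquad\|\Lm(\Jm,\Jm)\|\leq\tfrac12 .
\]
On the ball $\|w\|\leq\Lambda^{-50}=\rho^{N/2}$, the last two terms of \eqref{eqw} then have Lipschitz constant $O(\Lambda^{-48})$, by \eqref{crude}. So the right side of \eqref{eqw} is a contraction of this ball, and has a fixed point $w$.

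Solutions of \eqref{eqa} that are continuous in $\ell^1$ are unique, since $W$ is bounded on $\ell^1$. Hence $a=\Jm+w$ as long as $u$ is smooth. This keeps $u$ bounded, so it is smooth up to time $T$.
\end{proof}

\section{Proof of main estimates}\label{sec:est}

\subsection{Gaussian inequalities and a counting estimate}
Let $G'$ be a copy of $G$, and let $\Gamma,\Gamma'$ be standard Gaussian vectors in $V$. We take $G,G',\Gamma,\Gamma'$ independent.

\begin{lem}[Comparison with independent Gaussians]\label{compare}
Let $X,Y$ be tame $\Am$-valued functions of $G$ with mean zero. For every continuous seminorm $\mathsf N$ on $\Am$,
\begin{equation}\label{lin}
\|\mathsf N(X)\|_p\leq\frac\pi2\,\|DX\|_p\,\Big\|\sup_b\mathsf N(\iota_b\Gamma)\Big\|_p .
\end{equation}
For every bounded bilinear map $B$ from $\Am\times\Am$ to a Banach space,
\begin{equation}\label{bilin}
\|B(X,Y)-\E B(X,Y)\|_p\leq\frac{\pi^2}2\,\|DX\|_{2p}\|DY\|_{2p}\,\Big\|\sup_{b,b'}\|B(\iota_b\Gamma,\iota_{b'}\Gamma')\|\Big\|_{2p}.
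\end{equation}
\end{lem}

\begin{proof}
We first recall the Maurey--Pisier inequality \cite{Pis}: for tame $F$, and in any continuous seminorm,
\begin{equation}\label{MP}
\|F(G)-\E F(G)\|_p\leq\frac\pi2\|DF(G)G'\|_p .
\end{equation}
To see it, put $G_\tau=G\sin\tau+G'\cos\tau$. Then $F(G)-F(G')=\int_0^{\pi/2}DF(G_\tau)\partial_\tau G_\tau\,d\tau$, and $(G_\tau,\partial_\tau G_\tau)$ has the law of $(G,G')$. The inequalities of Jensen and Minkowski give \eqref{MP}.

Next let $A$ be a deterministic linear map into $\Am$. The covariance of $A_bG'$ is at most $|A_b|^2\mathrm{Id}$. So $|A_b|\Gamma$ has the law of $A_bG'$ plus an independent centered Gaussian vector, and Jensen's inequality gives $\|\mathsf N(\iota_bA_bG')\|_p\leq|A_b|\,\|\mathsf N(\iota_b\Gamma)\|_p$. Summing over $b$,
\begin{equation}\label{contr}
\|\mathsf N(AG')\|_p\leq\|A\|\,\Big\|\sup_b\mathsf N(\iota_b\Gamma)\Big\|_p .
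\end{equation}
Now \eqref{lin} follows from \eqref{MP}, and from \eqref{contr} applied to $A=DX$ conditionally on $G$.

By \eqref{MP}, the left side of \eqref{bilin} is at most $\frac\pi2\|B(DX\,G',Y)\|_p+\frac\pi2\|B(X,DY\,G')\|_p$. Use \eqref{contr} conditionally on $G$, with $\mathsf N=\|B(\cdot,Y)\|$, and then H\"older's inequality:
\[
\|B(DX\,G',Y)\|_p\leq\|DX\|_{2p}\,\Big\|\sup_b\|B(\iota_b\Gamma,Y)\|\Big\|_{2p}.
\]
To the last factor apply \eqref{lin} conditionally on $\Gamma$, with $\mathsf N=\sup_b\|B(\iota_b\Gamma,\cdot)\|$ and with $\Gamma'$ as the new Gaussian vector. The term $B(X,DY\,G')$ is symmetric.
\end{proof}

Applying \eqref{lin} to $\Pi_kX$ with $\mathsf N(X)=|X_k(s)|$, we get in particular
\begin{equation}\label{point}
\|X_k(s)\|_p\lesssim_p\|\Pi_kDX\|_p\leq\|DX\|_p .
\end{equation}

For a complex array $h$ with four indices, let $\|h\|_*$ be the largest operator norm of the matrices obtained by splitting the indices into two nonempty groups. The following is a standard consequence of the noncommutative Khintchine inequality \cite{LP,HP}.

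\begin{lem}\label{nck}
Suppose each index of $h$ takes $O(L^d)$ values. Let $\gamma,\gamma'$ be independent real standard Gaussian vectors. For $r\geq\log L$, the matrix $Z_{ij}=\sum_{l,m}h_{ijlm}\gamma_l\gamma'_m$ satisfies $\|Z\|_r\lesssim r\|h\|_*$ in the operator norm.
\end{lem}

\begin{proof}
For fixed complex $d_1\times d_2$ matrices $B_l$ and $\tau\geq0$, \cite[Theorem 1.5]{Tr} states that
\begin{equation}\label{tropp}
\mathbb P\Big(\Big|\sum_l\gamma_lB_l\Big|\geq\tau\Big)\leq(d_1+d_2)e^{-\tau^2/(2v^2)},\qquad v^2=\max\Big(\Big|\sum_lB_lB_l^*\Big|,\Big|\sum_lB_l^*B_l\Big|\Big).
\end{equation}
If $d_1,d_2\leq L^C$, integration gives $\|\sum_l\gamma_lB_l\|_r\lesssim\sqrt r\,v$. Here $v$ is the larger of the norms of two matrices, obtained by joining $l$ to the column index or to the row index. Apply this to $Z$ conditionally on $\gamma'$. Each of the two resulting matrices is a Gaussian series in $\gamma'$ whose parameter $v$ is at most $\|h\|_*$. A second application finishes the proof.
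\end{proof}

\begin{lem}\label{count}
Given cubes $Q_1,Q_2,Q_3$ and $\sigma\in\R$, let
\[
h_{kk_1k_2k_3}=\mu\,\epsilon\,g(T\Omega+\sigma)\,\mathbf 1_{k=k_1-k_2+k_3},\qquad k_j\in Q_j,\quad k\in Q_1-Q_2+Q_3 .
\]
Then $\|h\|_*\lesssim\rho\log L$. If $h'$ is a \emph{slice} of $h$, obtained by keeping only the entries in which one index has a prescribed value, then $\|h'\|_*\lesssim\kappa$.
\end{lem}

\begin{proof}
The nonzero entries of a slice are parametrized by the variables $x,y$ of \eqref{xy}, which lie in sets of diameter $O(1)$. By Theorem \ref{nt}(1), the sum of their squared moduli is $\lesssim\mu^2L^{2d}/T=\kappa^2$. This bounds $\|h'\|_*$. It also bounds by $O(\kappa)$ each splitting of $h$ into one index against three: any three indices determine the fourth, so the rows of this matrix have disjoint supports.

For a splitting into two against two we use Schur's test. Fixing two indices fixes one of $x$, $y$, $x+y$, $x-y$, and leaves one free vector in a set of diameter $O(1)$. If $x$ or $y$ is fixed to be $0$, the factor $\epsilon$ leaves at most one entry, of size at most $\mu$. Otherwise, for some $j$, the integer $P=L^2x^{(j)}y^{(j)}$ is a nonconstant polynomial of degree at most two in the $j$-th coordinate of the free vector. Fix the other coordinates, in $O(L^{d-1})$ ways. Then $T\Omega+\sigma=\mathrm{const}-2\beta_jTL^{-2}P$, and $P$ takes $O(L)$ values, each at most twice. Every absolute row or column sum is therefore
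\[
\lesssim\mu L^{d-1}\min\Big(L,\ 1+\frac{L^2}T\log L\Big)=\alpha\min\Big(T,\ \frac TL+L\log L\Big)\lesssim\rho\log L .\qedhere
\]
\end{proof}

\subsection{Bounds for $\Lm$}

\begin{proof}[Proof of Proposition \ref{oper}]
Let $B$ be one of $\Lm$, $\Pi_k\Lm$, $\Lm\Pi_k$. Put $\omega=\rho$ in the first case and $\omega=\kappa$ in the other two. Recall that $\mu\leq\omega$.

\medskip
\noindent\underline{Step 1: The mean.} By invariance, $\E X=\E Y=0$ and $\E[X_lY_{l'}]=0$, and also $\E[X_l\overline{Y_{l'}}]=0$ for $l\neq l'$. In view of the factor $\epsilon$ in \eqref{defW}, it follows that $\E\Lm(X,Y)=\Du K$, where $K(s)$ multiplies the mode $l$ by
\[
-2i\mu\operatorname{Re}\E\big[X_l(s)\overline{Y_l(s)}\big].
\]
Lemma \ref{duhamel} and \eqref{point} give $\|\E B(X,Y)\|\lesssim\mu\log L\,\|DX\|_2\|DY\|_2$.

\medskip
\noindent\underline{Step 2: Reduction to a Gaussian matrix.} By \eqref{bilin}, it remains to bound the $L^{2p}$ norm of $\sup_{b,b'}\|B(\iota_b\Gamma,\iota_{b'}\Gamma')\|$ by $O_p(\omega\log^3L)$. We treat each $\Lm_j$ separately, using Lemma \ref{duhamel}. By \eqref{young}, the second term in that lemma is
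\begin{equation}\label{small}
O\big(\mu L^{-d}|\Gamma||\Gamma'|\big),\qquad\text{which has $L^{2p}$ norm }O_p(\mu).
\end{equation}
In the first term, expand the two cosines coming from $\iota_b$ and $\iota_{b'}$ into exponentials; this only shifts $\sigma$. So it suffices to prove that
\begin{equation}\label{goal}
\Big\|\sup_{h\in\mathscr F}|h[\Gamma,\Gamma']|\Big\|_{2p}\lesssim_p\omega\log^2L .
\end{equation}
Here $\mathscr F$ consists of all the arrays of Lemma \ref{count} if $B=\Lm$, and of all their slices otherwise, with the three cubes translated to $Q_0$. The matrix $h[\Gamma,\Gamma']$ is obtained by summing the two input indices other than $k_j$ against $\Gamma$ and $\Gamma'$, with a conjugate at $k_2$. The conjugation of $w$ in $\Lm_2$ does not affect norms. Splitting $\Gamma,\Gamma'$ into real and imaginary parts, we get from Lemmas \ref{nck} and \ref{count} that
\begin{equation}\label{single}
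\|h[\Gamma,\Gamma']\|_r\lesssim r\,\omega\log L\qquad\text{for each }h\in\mathscr F\text{ and }r\geq\log L .
\end{equation}

\medskip
\noindent\underline{Step 3: The supremum.} We reduce $\mathscr F$ to $L^C$ elements; compare \cite[Claim 3.7]{DH}. Let $\boldsymbol l=(l_1,l_2,l_3)\in Q_0^3$ be the translated indices. The entries of $h\in\mathscr F$ have the form $\mu\,\chi(\boldsymbol l)\,g(A_{\boldsymbol l}(\xi))$, where
\[
A_{\boldsymbol l}(\xi)=-2T\langle l_2-l_3,l_2-l_1\rangle_\beta+\xi_0+\xi_1\cdot l_1+\xi_2\cdot l_2+\xi_3\cdot l_3
\]
and $\xi\in\R^{1+3d}$ depends on the cubes and on $\sigma$. The function $\chi$ is $\epsilon$, multiplied by the indicator of the slice if there is one. There are $O(L^d)$ possible $\chi$, since $\epsilon$ depends on the cubes only through which of them coincide.

Let $\nu=L^{-4d}$, and consider the affine functions $A_{\boldsymbol l}(\xi)-m\nu$ for $\boldsymbol l\in Q_0^3$ and integers $|m|\leq\nu^{-2}$. An arrangement of $n$ hyperplanes in $\R^{1+3d}$ has $O(n^{1+3d})$ faces, so these functions have at most $L^C$ sign patterns. If $\xi$ and $\xi'$ have the same pattern, then for each $\boldsymbol l$ the numbers $A_{\boldsymbol l}(\xi)$ and $A_{\boldsymbol l}(\xi')$ either differ by at most $\nu$, or both exceed $1/(2\nu)$ in modulus. In both cases the values of $g$ differ by $O(\nu)$.

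Choose one element of $\mathscr F$ for each pair of $\chi$ and sign pattern that occurs. An array has $O(L^{3d})$ nonzero entries, so replacing $h$ by its representative changes $h[\Gamma,\Gamma']$ by an error of the form \eqref{small}. Finally, take $r=2p+\log L$. The maximum of $L^C$ random variables has $L^r$ norm at most $L^{C/r}\leq e^C$ times the largest of their $L^r$ norms. Thus \eqref{single} implies \eqref{goal}.
\end{proof}

\subsection{Bounds for $\Jm_n$}

\begin{proof}[Proof of Proposition \ref{iter}]
We prove \eqref{bdS} by induction on $n$. Assume it at all orders $1\leq m<n$, and recall that $S_0=\mathrm{Id}$. By \eqref{chain}, $D\Jm_m\prec\rho^m$ for $0\leq m<n$. Proposition \ref{oper} then gives \eqref{bdL} for $n_1,n_2<n$.

Inserting this in \eqref{recS} gives $S_n\prec\rho^n$ and $\Pi_kS_n\prec\kappa\rho^{n-1}$. It also gives $S_n\Pi_k\prec\kappa\rho^{n-1}$: use the bound on $\Lm\Pi_k$ when $n_3=0$, and the bound on $S_{n_3}\Pi_k$ when $n_3\geq1$. The bound on $(\Jm_n)_k(s)$ follows from \eqref{point} and \eqref{chain}.
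\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We prove Theorem \ref{thm2} for $t=T$. Fix $k$, and take $\phi$ as in Proposition \ref{lwp}.

\medskip
\noindent\underline{Step 1: The remainder.} On the good event of Proposition \ref{lwp}, the quantities $|\widehat u(T,k)|^2$ and $|\Jm_k(1)|^2$ differ by at most $\rho^{N/2}(2\|\Jm\|+1)$. On the exceptional event they differ by at most $M+\|\Jm\|^2\prec L^d$. By Cauchy--Schwarz their expectations differ by $O(L^d\rho^{N/2})$. The choice of $N$ and \eqref{params} give $L^d\rho^{N/2}\leq L^{-d}\rho^3\leq\rho\kappa^2$. Hence
\begin{equation}\label{expand}
\E|\widehat u(T,k)|^2=\sum_{n,n'\leq N}\E\big[(\Jm_n)_k(1)\overline{(\Jm_{n'})_k(1)}\big]+O(\rho\kappa^2).
\end{equation}

\medskip
\noindent\underline{Step 2: The terms with $n+n'\geq3$.} We claim that each of these is $\prec\rho\kappa^2$. If $n,n'\geq1$, this follows from \eqref{bdS}. By symmetry it remains to treat $n'=0$ and $n\geq3$.

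If $z$ is a rotation invariant random variable with finite moments, and $F$ is a polynomial in $z$ and $\overline z$, then
\[
\E[\overline zF(z)]=\int_0^1\E\big[|z|^2(\partial_zF)(\sqrt\tau z)\big]\,d\tau .
\]
Indeed, for $F=z^i\overline z^j$ both sides equal $\mathbf 1_{i=j+1}\E|z|^{2i}$. Apply this with $z=z_k$ and $F=(\Jm_n)_k(1)$, conditionally on the other modes. Replacing $z_k$ by $\sqrt\tau z_k$ amounts to replacing $\phi(k)$ by $\tau\phi(k)$, and our estimates are uniform in $\phi$. So it suffices to show that $\partial_zF\prec\kappa^2\rho^{n-2}$.

Let $\mathbf e_k$ be the unit vector at the mode $k$, constant in time. Then $\partial_zF$ is the coefficient of $\zeta$ in the real-linear function $\zeta\mapsto(S_n(\zeta\mathbf e_k))_k(1)$ of $\zeta\in\mathbb C$. Expand $S_n$ by \eqref{recS}. A term with $n_3\geq1$ contributes at most
\[
\|\Pi_k\Lm(\Jm_{n_1},\Jm_{n_2})\|\,\|S_{n_3}\Pi_k\|\prec\kappa^2\rho^{n-2}.
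\]
In a term with $n_3=0$, the operator $\Lm_2$ is antilinear in $\zeta$ and does not contribute. In $\Lm_1$ and $\Lm_3$, the factor $\epsilon$ forces all four frequencies to equal $k$. So this term contributes at most
\[
2\mu\int_0^1|(\Jm_{n_1})_k(\Jm_{n_2})_k|\,ds\prec\mu\rho^{n-1}\leq\kappa^2\rho^{n-2},
\]
by \eqref{bdS} and \eqref{params}. The claim follows.

\medskip
\noindent\underline{Step 3: The leading terms.} Let $E_r(s)=\sum_{n+n'=r}\E[(\Jm_n)_k(s)\overline{(\Jm_{n'})_k(s)}]$. Then $E_0=\phi(k)$. For $r\geq1$ we have $E_r(0)=0$ and
\[
E_r'(s)=2\operatorname{Re}\Big(i\mu\sum_{k_1-k_2+k_3=k}\epsilon\,e(sT\Omega)\sum_{n_0+\dots+n_3=r-1}\E\big[(\Jm_{n_1})_{k_1}\overline{(\Jm_{n_2})_{k_2}}(\Jm_{n_3})_{k_3}\overline{(\Jm_{n_0})_k}\big]\Big).
\]
For $r=1$ only $k_1=k_2=k_3=k$ contributes. That term is purely imaginary, so $E_1=0$.

For $r=2$, one of the four factors is $\Jm_1$ and the others are $\Jm_0$. Suppose $\epsilon\neq0$. The only monomials of $(\Jm_1)_k$ that correlate with $z_{k_1}\overline{z_{k_2}}z_{k_3}$ are those with indices $(k_1,k_2,k_3)$ or $(k_3,k_2,k_1)$. Therefore, in the notation of \eqref{WKE},
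\[
\E\big[z_{k_1}\overline{z_{k_2}}z_{k_3}\overline{(\Jm_1)_k(s)}\big]=-ic\mu\,\phi_1\phi_2\phi_3\int_0^se(-s'T\Omega)\,ds',
\]
where $c=2$ if the four frequencies are distinct, and $c=O(1)$ always. When $\Jm_1$ sits at $k_1$, $k_2$ or $k_3$, the same formula holds with $\phi_1\phi_2\phi_3$ replaced by $-\phi_0\phi_2\phi_3$, $\phi_0\phi_1\phi_3$ or $-\phi_0\phi_1\phi_2$ respectively. The sum of the four products is the bracket in \eqref{WKE}. We denote it by $\Psi_k^\phi(x,y)$, with $x,y$ as in \eqref{xy}.

Any three of $k,k_1,k_2,k_3$ are linear coordinates on the space of $(k,x,y)$. So for $\phi=\nin$ each of the four products is a Schwartz function of $(x,y)$, uniformly in $k$. The frequencies fail to be distinct only when $x=0$, $y=0$ or $x=\pm y$. As $\phi\leq\nin$, the sum of each product over these $(x,y)$ is $O(L^d)$. Using $2\operatorname{Re}\int_0^1\int_0^se((s-s')T\Omega)\,ds'ds=|g(T\Omega)|^2$, we conclude that
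\begin{equation}\label{E2}
E_2(1)=2\mu^2\sum_{x,y\in\Z_L^d}\Psi_k^\phi(x,y)\,|g(T\Omega)|^2+O(\mu^2L^d).
\end{equation}

Now $\mu^2=\kappa^2TL^{-2d}$, so the error in \eqref{E2} is $O(\kappa^2L^{-\delta})$. Combine \eqref{expand}, Step 2 and \eqref{E2}. The constants do not depend on $R$, so we may let $R\to\infty$ and obtain
\[
\E|\widehat u(T,k)|^2=\nin(k)+2\kappa^2\Big(\frac T{L^{2d}}\sum_{x,y\in\Z_L^d}\Psi_k^{\nin}(x,y)\,|g(T\Omega)|^2+O(L^{-\delta/2})\Big).
\]
By Theorem \ref{nt}(2), the expression in parentheses is $\Km(\nin)(k)+O(L^{-\delta/3})$, uniformly in $k$. Since $2\kappa^2=T/\Tk$, this proves Theorem \ref{thm2}.\qed

\section{Number theoretic results}\label{sec:nt}

In this section $\Omega=-2\langle x,y\rangle_\beta$.

\begin{thm}\label{nt}
Let $d\geq2$ and $0<\delta\leq1$. Suppose that $L^\delta\leq T\leq L^{2-\delta}$, or that $\beta$ is generic and $L^\delta\leq T\leq L^{d-\delta}$.
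\begin{enumerate}
\item Uniformly in $\sigma\in\R$ and in sets $B\subset\Z_L^d\times\Z_L^d$ of diameter $O(1)$,
\[
\sum_{(x,y)\in B}|g(T\Omega+\sigma)|^2\lesssim\frac{L^{2d}}T .
\]
\item Uniformly for $\Psi$ in a bounded subset of $\mathcal S(\R^{2d})$,
\[
\frac T{L^{2d}}\sum_{x,y\in\Z_L^d}\Psi(x,y)\,|g(T\Omega)|^2=\int_{\R^{2d}}\Psi\,\delta_\R(\Omega)\,dx\,dy+O(L^{-\delta/3}).
\]
\end{enumerate}
\end{thm}

Both parts concern the exponential sum $F(t)=L^{-2d}\sum_{x,y\in\Z_L^d}\Psi(x,y)e(t\Omega)$, because
\begin{equation}\label{fejer}
\frac T{L^{2d}}\sum_{x,y\in\Z_L^d}\Psi(x,y)\,|g(T\Omega+\sigma)|^2=\int_{-T}^T\Big(1-\frac{|t|}T\Big)e\Big(\frac{\sigma t}T\Big)F(t)\,dt .
\end{equation}
We bound $F$ in terms of
\[
f_L(t)=\max_{(q,n)\in\Z^2\setminus\{0\}}\frac1{|q|+|tq-L^2n|},\qquad H_L(t)=\prod_{j=1}^df_L(2\beta_jt).
\]
These functions are even and at most $1$.

\begin{lem}\label{poisson}
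We have $|F(t)|\lesssim H_L(t)$, uniformly over all translates $\Psi$ of functions in a bounded subset of $\mathcal S(\R^{2d})$.
\end{lem}

\begin{proof}
Let $\widehat\Psi$ be the Fourier transform in $y$, and write $\beta q=(\beta_jq^{(j)})_j$. Poisson summation in $y$ gives
\[
F(t)=L^{-d}\sum_{q,n\in\Z^d}\widehat\Psi\Big(\frac qL,\frac{2t\beta q-L^2n}L\Big).
\]
For some $x_0$ we have $|\widehat\Psi(x,\xi)|\lesssim\prod_j(1+|x^{(j)}-x_0^{(j)}|+|\xi^{(j)}|)^{-3}$. So the sum is bounded by a product of $d$ sums, over the planar lattices
\[
\Lambda_j=\big\{L^{-1}(q,\,2\beta_jtq-L^2n):q,n\in\Z\big\}.
\]
Let $r_j$ be the length of a shortest nonzero vector of $\Lambda_j$. Then $1/r_j\lesssim Lf_L(2\beta_jt)$. Since $\Lambda_j$ has covolume $1$, Minkowski's theorem gives $r_j\lesssim1$, and $\Lambda_j$ lies on parallel lines $1/r_j$ apart, with spacing $r_j$ along each line. Every unit disc therefore contains $O(1/r_j)$ points of $\Lambda_j$. Hence the $j$-th sum is $O(Lf_L(2\beta_jt))$.
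\end{proof}

\begin{lem}\label{average}
Under the assumptions of Theorem \ref{nt}, for $0\leq t_0\leq T$,
\[
\int_{t_0}^TH_L(t)\,dt\lesssim\frac1{1+t_0}+L^{-\delta/2}.
\]
\end{lem}

\begin{proof}
For $t\geq0$ we have $f_L(t)\leq(1+t)^{-1}+f^*(t)$, where $f^*$ is the maximum restricted to $n\geq1$. Let $L\geq2$ and $1/L\leq v\leq1$. Suppose that $0\leq t\leq\tau$ and $f^*(t)\geq v$. Then for some $n\geq1$ and $|q|\leq1/v$ we have $|tq-L^2n|\leq1/v\leq L^2/2$. This forces $q\geq1$ and $n\leq2\tau q/L^2$. Each such pair confines $t$ to an interval of length $2/(vq)$. Summing over $n$ and $q$,
\[
\operatorname{meas}\{t\in[0,\tau]:f^*(t)\geq v\}\leq\frac{4\tau}{L^2v^2}.
\]
Integrating over the levels $v$, we get for every $\tau>0$
\begin{equation}\label{moments}
\int_0^\tau f^*\,dt\lesssim\frac\tau L,\qquad\int_0^\tau(f^*)^2\,dt\lesssim\frac{\tau\log L}{L^2}.
\end{equation}

\emph{Arbitrary $\beta$.} Since $H_L(t)\leq f_L(2\beta_1t)^2+f_L(2\beta_2t)^2$, the second bound in \eqref{moments} gives
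\[
\int_{t_0}^\tau H_L\,dt\lesssim\frac1{1+t_0}+\frac{\tau\log L}{L^2}.
\]
This proves the lemma if $T\leq L^{2-\delta}$. It also handles the range $t\leq L$ in the generic case.

\emph{Generic $\beta$.} For $t\geq L/2$, the first bound in \eqref{moments} gives $\int_1^2f_L(2bt)\,db\lesssim1/L$. So the integral of $H_L(t)$ over $\beta\in[1,2]^d$ is $O(L^{-d})$. It follows that, for $m\geq1$,
\[
I_m(\beta):=\int_{2^{m-1}}^{2^{(m+1)d}}H_{2^m}(t)\frac{dt}t\qquad\text{satisfies}\qquad\int_{[1,2]^d}I_m\,d\beta\lesssim m2^{-md}.
\]
Thus $\sum_mm^{-3}2^{md}I_m(\beta)<\infty$ for almost every $\beta$. These are the $\beta$ that we call \emph{generic}.

If $2^m\leq L<2^{m+1}$, the definition of $f_L$ shows that $H_L(t)\leq H_{2^m}(4^mt/L^2)$. So for generic $\beta$ and $L\leq T\leq L^{d-\delta}$,
\[
\int_L^TH_L\,dt\leq T\int_L^{L^d}H_L(t)\frac{dt}t\leq T\,I_m(\beta)\lesssim_\beta\frac{T\log^3L}{L^d}\lesssim L^{-\delta/2}.\qedhere
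\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nt}]
For (1), let $\Psi\geq\mathbf 1_B$ be a translate of a fixed nonnegative bump function. By Lemma \ref{poisson}, and Lemma \ref{average} with $t_0=0$, the right side of \eqref{fejer} is $O(1)$.

For (2), let
\[
F_\infty(t)=\int_{\R^{2d}}\Psi\,e(t\Omega)\,dx\,dy=\int_{\R^d}\widehat\Psi(x,2t\beta x)\,dx=O\big((1+|t|)^{-d}\big).
\]
This is integrable, and $\int_\R F_\infty\,dt=\int\Psi\,\delta_\R(\Omega)\,dx\,dy$ by Fourier inversion. Since $F(t)$ is a Riemann sum for $F_\infty(t)$ with mesh $1/L$, we have $|F(t)-F_\infty(t)|\lesssim(1+|t|)/L$. In \eqref{fejer} with $\sigma=0$, use this for $|t|\leq t_0:=L^{\delta/3}$, and use the two lemmas for $|t|>t_0$. The difference between \eqref{fejer} and $\int_\R F_\infty\,dt$ is then
\[
\lesssim\frac{t_0^2}L+\frac{t_0^2}T+\frac1{t_0}+L^{-\delta/2}\lesssim L^{-\delta/3}.\qedhere
\]
\end{proof}

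\end{document}
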